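\documentclass[12pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\dbar}{\bar{\partial}}
\newcommand{\contr}{\mathbin{\lrcorner}}

\begin{document}

\title[Weak Fano manifolds and Calabi--Yau fibrations]
{Unobstructedness of weak Fano manifolds \\ via Calabi--Yau fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Sano's theorem that weak Fano manifolds are unobstructed.
A Fermat equation exhibits such a manifold as the base of a fibration whose total space
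is a Calabi--Yau manifold, and we push forward deformations of the total space.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Throughout, the ground field $k$ is algebraically closed and has characteristic zero.

Two classical families of projective manifolds have smooth Kuranishi spaces.
For a Fano manifold $X$, the reason is that the obstruction space $H^2(X,\Theta_X)$ vanishes,
$\Theta_X$ being the tangent sheaf.
For a Calabi--Yau manifold, by which we mean a smooth projective variety with trivial canonical bundle,
it is the theorem of Bogomolov, Tian and Todorov (\cite{bogomolov}, \cite{tian}, \cite{todorov}).

A {\it weak Fano manifold} is a smooth projective variety $X$ with $-K_X$ nef and big.
Its obstruction space can be non-zero, but Sano proved the following.

\begin{thm}[{\cite[Theorem 1.1]{sano}}]\label{wfano}
Every weak Fano manifold has unobstructed deformations.
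\end{thm}

The case where $|{-}K_X|$ has a smooth member is due to Ran (\cite[Corollary 3]{ran}),
and the case where $|{-}2K_X|$ has one follows from work of Minagawa \cite{minagawa}.
In general one only has a smooth $D \in |{-}mK_X|$ for large $m$,
and the cyclic cover of degree $m$ branched along $D$ is not Calabi--Yau.
Sano therefore deforms the pair $(X,D)$.
He extends Deligne's degeneration theorem for the logarithmic de Rham complex of the cover
to Artinian bases, and then applies the $T^1$-lifting theorem.
Iacono \cite{iacono} treats the same pair by differential graded Lie algebras and Cartan homotopies,
again through the cyclic cover and logarithmic Hodge theory.
See also Katzarkov--Kontsevich--Pantev \cite[Section 4.3]{KKP} for logarithmic Tian--Todorov theorems.

The purpose of this paper is to show that Theorem \ref{wfano} follows at once from the classical
Calabi--Yau case. We prove it in the following form.

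\begin{thm}\label{general}
Let $X$ be a smooth projective variety.
Suppose that, for some integer $m \ge 4$, the system $|{-}mK_X|$ has a smooth member and
$H^1(X,\cO_X(-mK_X))=0$. Then $X$ has unobstructed deformations.
\end{thm}

Here is the idea. Let $s$ be an equation of the smooth member.
In the equation $s x_0^m+x_1^m=0$ of the cyclic cover, we add variables until the canonical bundle
becomes trivial. The result is a Calabi--Yau manifold
\[
W=\{ s x_0^m+x_1^m+\cdots+x_{m-1}^m=0 \}
\]
in a $\mathbb{P}^{m-1}$-bundle over $X$.
The same equation makes sense over any deformation of $X$ and defines a deformation of $W$.
We extend the latter by one step, and the direct image of its structure sheaf
extends the given deformation of $X$.

This argument occupies Section \ref{proofsec}.
So that no work is left inside a citation, Section \ref{cysec} proves the required case of the
Bogomolov--Tian--Todorov theorem from harmonic theory on a compact K\"ahler manifold.
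Neither section uses deformations of pairs, logarithmic forms, Hodge theory over an Artinian ring
or $T^1$-lifting.

The individual tools are old.
Anticanonical hypersurfaces in projective bundles are a familiar source of Calabi--Yau manifolds
(see \cite{cattaneo}, for example), and for $m=2$ our $W$ is the double cover that underlies Minagawa's case.
Pushing deformations forward along a morphism $f$ with $R^1f_*\cO=0$ goes back to
Horikawa \cite{horikawa} and Wahl \cite{wahl}.
The passage from Theorem \ref{general} to Theorem \ref{wfano} follows \cite{sano}.
What seems to be new is the use of $W$ to reduce Theorem \ref{wfano} to the Calabi--Yau case.

\section{Proof of theorem}\label{proofsec}

The letters $A$ and $B$ denote Artinian local $k$-algebras with residue field $k$,
and $\mathfrak{m}_A$, $\mathfrak{m}_B$ are their maximal ideals.
A {\it deformation} of a smooth projective variety $X$ over $A$ is a proper flat $A$-scheme $X_A$
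with an identification $X_A\otimes_A k \simeq X$.
It is smooth over $A$ and has the same topological space as $X$.
A {\it small extension} is a surjection $B \to A$ with kernel $(t)$,
where $t \neq 0$ and $t\,\mathfrak{m}_B=0$.
We say that $X$ has {\it unobstructed deformations} if its deformation functor $\Def_X$ is smooth.
Since every surjection is a composite of small extensions, this means that
every $X_A$ lifts to a deformation over $B$ for every small extension $B \to A$.

We use the following case of the Bogomolov--Tian--Todorov theorem. It is proved in Section \ref{cysec}.

\begin{thm}\label{btt}
Let $W_A$ be a deformation of a smooth projective variety $W$ such that
$\omega_{W_A/A}\simeq \cO_{W_A}$. Then $W_A$ lifts along every small extension $B \to A$.
\end{thm}

The next lemma provides the variety to which we apply it.

\begin{lem}\label{fermat}
Let $X_A$ be a deformation of a smooth projective variety $X$, and let $m \ge 4$.
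Let $s_A$ be a section of $\omega_{X_A/A}^{-m}$ whose restriction to $X$ defines a smooth divisor.
Then there are a smooth projective variety $W$, a deformation $W_A$ of $W$ and an $A$-morphism
$f \colon W_A \to X_A$ such that
\begin{enumerate}
\item[(i)] $\omega_{W_A/A}\simeq \cO_{W_A}$;
\item[(ii)] $f_*\cO_{W_A}=\cO_{X_A}$, $f_*\cO_W=\cO_X$ and $R^1f_*\cO_W=0$.
\end{enumerate}
\end{lem}

\begin{proof}
Set
\[
\mathcal{E}:=\omega_{X_A/A}^{-1}\oplus \cO_{X_A}x_1\oplus\cdots\oplus\cO_{X_A}x_{m-1},
\qquad
p\colon P:=\Proj \Sym \mathcal{E}\to X_A .
\]
Let $W_A\subset P$ be the zero scheme of
\[
F:=s_A+x_1^m+\cdots+x_{m-1}^m \in H^0(X_A,\Sym^m\mathcal{E})=H^0(P,\cO_P(m)),
\]
and put $f:=p|_{W_A}$ and $W:=W_A\otimes_A k$.
Over an affine open set $\Spec R\subset X_A$ on which $\omega_{X_A/A}^{-1}$ has a generator $x_0$,
we can write $s_A=gx_0^m$ with $g\in R$, so that
\[
F=gx_0^m+x_1^m+\cdots+x_{m-1}^m\in R[x_0,\dots,x_{m-1}].
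\]
This polynomial is monic in $x_1$.
Hence $W_A$ is a Cartier divisor in $P$ which is flat over $X_A$, and therefore flat over $A$.

We check that $W$ is smooth.
At a point of $W$ where $x_i\neq0$ for some $i\ge1$, we have $\partial F/\partial x_i\neq0$.
At any other point of $W$ we have $x_0\neq0$ and $g=0$.
There $dF=x_0^m\,dg\neq0$, because $g$ defines a smooth divisor on $X$.

(i) The bundle $\mathcal{E}$ has rank $m$ and determinant $\omega_{X_A/A}^{-1}$, so
\[
\omega_{P/A}\simeq p^*(\omega_{X_A/A}\otimes\det\mathcal{E})\otimes\cO_P(-m)\simeq\cO_P(-m).
\]
Adjunction gives (i).

(ii) The fibres of $p$ are projective spaces of dimension $m-1\ge3$.
Thus $R^ip_*\cO_P(-m)=0$ for $i\le2$, and the exact sequence
\[
0\to\cO_P(-m)\xrightarrow{\ F\ }\cO_P\to\cO_{W_A}\to0
\]
gives $f_*\cO_{W_A}=p_*\cO_P=\cO_{X_A}$ and $R^1f_*\cO_{W_A}=R^1p_*\cO_P=0$.
The same computation over $k$ gives $f_*\cO_W=\cO_X$ and $R^1f_*\cO_W=0$.
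In particular, the smooth projective scheme $W$ is connected, so it is a variety.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Let $X_A$ be a deformation of $X$ and let $B\to A$ be a small extension with kernel $(t)$.
Choose $s\in H^0(X,\omega_X^{-m})$ defining a smooth divisor.
The kernel of $\omega_{X_A/A}^{-m}\to\omega_X^{-m}$ is a successive extension of copies of $\omega_X^{-m}$,
so its $H^1$ vanishes. Hence $s$ extends to a section $s_A$ of $\omega_{X_A/A}^{-m}$.

Let $f\colon W_A\to X_A$ be given by Lemma \ref{fermat}.
By Theorem \ref{btt}, $W_A$ lifts to a deformation $W_B$ over $B$.
By flatness, we have an exact sequence
\[
0\to\cO_W\xrightarrow{\ t\ }\cO_{W_B}\to\cO_{W_A}\to0
\]
of sheaves on the topological space of $W$.
Regard $f$ as a continuous map and set $\mathcal{R}:=f_*\cO_{W_B}$, a sheaf of $B$-algebras on $X$.
By Lemma \ref{fermat}(ii), the direct image of the above sequence is an exact sequence
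\begin{equation}\label{pushed}
0\to\cO_X\xrightarrow{\ t\ }\mathcal{R}\to\cO_{X_A}\to0 .
\end{equation}

We claim that $X_B:=(X,\mathcal{R})$ is a lift of $X_A$.
By (\ref{pushed}), it is a square-zero extension of $X_A$ by a coherent sheaf.
Hence it is a scheme, and it is proper over $B$ since $X_A$ is.
The first map in (\ref{pushed}) sends $a$ to $t\tilde{a}$,
where $\tilde{a}$ is any local lift of $a$ under the surjections $\mathcal{R}\to\cO_{X_A}\to\cO_X$.
Therefore $\mathcal{R}/t\mathcal{R}=\cO_{X_A}$, which is flat over $A$,
and the map $(t)\otimes_B\mathcal{R}\simeq\cO_X\to\mathcal{R}$ is injective.
These two facts imply that $\mathcal{R}$ is flat over $B$,
by the local criterion of flatness (\cite[Proposition 2.2]{Hdef}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{wfano}]
Let $X$ be a weak Fano manifold.
The base point free theorem (\cite[Theorem 3.3]{KM}) says that, if $L$ is nef and $L-K_X$ is nef and big,
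then $|mL|$ is free for all large $m$.
Taking $L=-K_X$ and using Bertini's theorem, we find $m\ge4$ such that $|{-}mK_X|$ has a smooth member.
The Kawamata--Viehweg theorem (\cite[Theorem 2.64]{KM}) says that $H^i(X,\cO_X(K_X+L))=0$
for $i>0$ and $L$ nef and big.
Taking $L=-(m+1)K_X$, we get $H^1(X,\cO_X(-mK_X))=0$.
Thus Theorem \ref{general} applies.
\end{proof}

\begin{rem}
The bound $m\ge4$ is used only in Lemma \ref{fermat}(ii).
For $m=2$ we would have $f_*\cO_W\simeq\cO_X\oplus\omega_X$,
and for $m=3$ we would have $R^1f_*\cO_W\simeq\omega_X$.
So the large values of $m$, which are the source of the difficulty for the cyclic cover,
are the convenient ones here.
\end{rem}

\begin{rem}
Sano deduces Theorem \ref{wfano} from a criterion (\cite[Theorem 1.2]{sano}) which assumes
$H^1(X,\cO_X)=H^1(D,\mathcal{N}_{D/X})=0$ for a smooth $D\in|{-}mK_X|$.
These conditions give $H^1(X,\cO_X(D))=0$, so Theorem \ref{general} recovers that criterion for $m\ge4$.
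We do not reprove its cases $m\le3$, nor the unobstructedness of the pair $(X,D)$.
Theorem \ref{wfano} needs neither.
\end{rem}

\begin{eg}
The vanishing hypothesis in Theorem \ref{general} cannot be omitted.
Let $X$ be the product of $\mathbb{P}^1$ and a complex abelian surface.
Then $|{-}4K_X|$ is free, so the Calabi--Yau manifold $W$ exists.
However, $X$ is obstructed (\cite[pp.~436--441]{kodaira}, quoted in \cite{sano}).
The step of the proof that fails is the extension of $s$ to $X_A$.
\end{eg}

\section{The Calabi--Yau case}\label{cysec}

This section proves Theorem \ref{btt} and is independent of Lemma \ref{fermat}.
A reader who accepts the Bogomolov--Tian--Todorov theorem can skip it.
We read off the obstruction from the exterior derivative of a lifted volume form.
This idea is known; compare Goto \cite{goto}, Clemens \cite{clemens} and Liu--Rao--Yang \cite{LRY}.

We first recall the Kodaira--Spencer description of deformations of a compact complex manifold $W$
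of dimension $n$ (see \cite{manetti}, up to the sign of $\varphi$).
Write $\mathcal{A}^{0,q}(\Theta_W)$ for the space of smooth $(0,q)$-forms with values in $\Theta_W$,
and $\partial_i:=\partial/\partial z_i$ in local coordinates $z_1,\dots,z_n$.
For $\varphi=\sum_i\varphi^i\partial_i\in\mathcal{A}^{0,1}(\Theta_W)\otimes\mathfrak{m}_A$, put
\[
\mu(\varphi):=\dbar\varphi-\tfrac12[\varphi,\varphi]=\sum_i\mu^i\partial_i,
\qquad
\mu^i=\dbar\varphi^i-\sum_j\varphi^j\wedge\partial_j\varphi^i .
\]
If $\mu(\varphi)=0$, then the smooth $A$-valued functions $h$ with $\dbar h=\sum_j(\partial_jh)\varphi^j$
form the structure sheaf of a deformation of $W$ over $A$.
Every deformation arises in this way, and the construction commutes with base change.

In terms of the $1$-forms $\theta_i:=dz_i+\varphi^i$, the condition on $h$ reads
\begin{equation}\label{dh}
dh=\sum_j(\partial_jh)\,\theta_j .
\end{equation}
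For arbitrary $\varphi$, substituting $dz_j=\theta_j-\varphi^j$ in
$d\varphi^i=\dbar\varphi^i+\sum_jdz_j\wedge\partial_j\varphi^i$ gives
\begin{equation}\label{dtheta}
d\theta_i=\mu^i+\sum_j\theta_j\wedge\partial_j\varphi^i .
\end{equation}
Let $\Omega=a\,dz_1\wedge\cdots\wedge dz_n$ be a holomorphic $n$-form on $W$
and let $\nu=\sum_i\nu^i\partial_i\in\mathcal{A}^{0,q}(\Theta_W)$.
With $\iota$ denoting contraction, the forms
\[
\Omega_\varphi:=a\,\theta_1\wedge\cdots\wedge\theta_n,
\qquad
\nu\contr\Omega:=\sum_i\nu^i\wedge\iota_{\partial_i}\Omega
\]
do not depend on the coordinates, and $\dbar(\nu\contr\Omega)=(\dbar\nu)\contr\Omega$.

\begin{proof}[Proof of Theorem \ref{btt}]
Let $(t)$ be the kernel of $B\to A$.
A lift exists if and only if the usual obstruction class in $H^2(W,\Theta_W)$ vanishes.
This class is compatible with field extension and with analytification,
and our data are defined over a finitely generated field.
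By the Lefschetz principle and GAGA, we may thus take $k=\mathbb{C}$ and work with
the compact K\"ahler manifold $W$.

Let $\varphi$ define $W_A$.
Take a generator of $\omega_{W_A/A}$, and let $\Omega$ be its restriction to $W$.
Locally the generator is $h_0\,dh_1\wedge\cdots\wedge dh_n$ with $h_i\in\cO_{W_A}$.
By (\ref{dh}), it is a closed $A$-valued $n$-form, and it equals $u\,\Omega_\varphi$
for a smooth $A$-valued function $u$ on $W$ with $u\equiv1$ modulo $\mathfrak{m}_A$.

Lift the coefficients of $\varphi$ and $u$ to $B$ in any way.
From now on these letters denote the lifts.
Both $\mu(\varphi)$ and $d(u\,\Omega_\varphi)$ vanish modulo $t$, so
\[
\mu(\varphi)=t\nu,\qquad d(u\,\Omega_\varphi)=t\gamma
\]
for some $\nu\in\mathcal{A}^{0,2}(\Theta_W)$ and some complex $(n+1)$-form $\gamma$.
Expanding $u\,\Omega_\varphi$ in a $\mathbb{C}$-basis of $B$ containing $t$, we see that $\gamma$ is exact.

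By the Leibniz rule, (\ref{dtheta}) and $t\,\mathfrak{m}_B=0$, we have locally
\begin{equation}\label{key}
t\gamma=\beta\wedge\theta_1\wedge\cdots\wedge\theta_n+t\,(\nu\contr\Omega)
\end{equation}
for a $B$-valued $1$-form $\beta$.
As $dz_j\equiv-\varphi^j$ modulo $\theta_j$, we may take $\beta$ of type $(0,1)$.
The $(n,1)$-part of the right side of (\ref{key}) is then $\beta\wedge dz_1\wedge\cdots\wedge dz_n$,
so $\beta=t\beta_0$ for a complex $(0,1)$-form $\beta_0$. Hence
\[
\gamma=\beta_0\wedge dz_1\wedge\cdots\wedge dz_n+\nu\contr\Omega ,
\]
where the two terms have types $(n,1)$ and $(n-1,2)$.

The $(n-1,3)$-part of $d\gamma=0$ shows that $\nu\contr\Omega$ is $\dbar$-closed.
Since $W$ is K\"ahler, a $\dbar$-harmonic $(n-1,2)$-form is $d$-harmonic.
It is therefore orthogonal to the exact form $\gamma$, and so to $\nu\contr\Omega$.
By the Hodge theorem, $\nu\contr\Omega$ is $\dbar$-exact.
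As $\Omega$ vanishes nowhere, contraction with $\Omega$ identifies the Dolbeault complexes of
$\Theta_W$ and $\Omega^{n-1}_W$.
Thus $\nu=\dbar\psi$ for some $\psi\in\mathcal{A}^{0,1}(\Theta_W)$, and
\[
\mu(\varphi-t\psi)=t\nu-t\,\dbar\psi=0 .
\]
The deformation over $B$ defined by $\varphi-t\psi$ lifts $W_A$.
\end{proof}

\end{document}
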